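# A Short Proof of Pilot Decontamination by Joint Angle and Power Domain Discrimination

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the theorem of Yin, Cottatellucci, Gesbert, Müller and He that covariance-aided amplitude based projection asymptotically removes noise and pilot contamination from massive MIMO channel estimates. We give a short proof, which consists of multiplying one eigenvalue equation by two matrices. The first product eliminates the interference, and the second cancels the spatial filter exactly. No perturbation theorem is needed. The proof also dispenses with a bound on the inverse filter, which the original argument assumes and which fails for the uniform linear arrays that motivate the method. Convergence holds almost surely, whatever the relative growth of the numbers of antennas and data symbols.

## I. Introduction

In a massive MIMO network [1], a base station separates its users by means of channel estimates obtained from uplink pilots. Because pilots are reused across cells, a least squares (LS) estimate also contains the channels of out-of-cell users. This *pilot contamination* [2] does not fade as the number of antennas grows.

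Two kinds of remedy matter here. The first uses long-term channel covariances, and separates users whose angles of arrival do not overlap [3]. The second uses the dominant eigenvectors of the received data, and separates users whose powers differ [4], [5].

Yin, Cottatellucci, Gesbert, Müller and He [6], [7] merged the two in their "covariance-aided amplitude based projection" (CA). This estimator filters the data by a matrix $\mathbf\Xi$, extracts the dominant eigenvector, undoes the filter by a matrix $\mathbf\Xi'$, and projects the LS estimate onto the result. Their main theorem [6, Theorem 1] concerns channel covariances of bounded spectral norm. It says that the normalized error vanishes whenever the desired user is, on average, the strongest one after filtering.

The only proof we know is that of [6], which follows the algorithm through six lemmas and five appendices. It first sends the data length to infinity. It then locates the eigenvector by a perturbation argument based on the Bauer–Fike theorem, and carries this approximation through $\mathbf\Xi'$. The last step multiplies an error term by $\mathbf\Xi'$. For this reason [6] assumes within the proof, though not in the statement, that $\mathbf\Xi'$ has bounded norm.

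In this paper we never approximate that eigenvector. Its eigenvalue equation writes it exactly as a multiple of $\mathbf\Xi\mathbf z$ for an explicit vector $\mathbf z$, and we work with $\mathbf z$ instead. The inverse filter then occurs only in the product $\mathbf\Xi'\mathbf\Xi$, which is an orthogonal projector.

This idea has precedents in statistics. Substituting the data model into the eigenvalue equation is a standard device for large factor models [8]. Up to scale, our $\mathbf z$ is the leading loading estimate of weighted principal components, as studied by Bai and Liao [9], with weight $\mathbf\Xi^H\mathbf\Xi$. Estimators that whiten, extract singular vectors and unwhiten are analyzed in [10]. We use no result of these papers.

We make the following contributions:

- We prove [6, Theorem 1] by a few lines of algebra from one elementary law-of-large-numbers lemma, which we also prove.
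- The same argument needs no bound on $\mathbf\Xi'$, and gives almost sure convergence in the joint limit of antennas and data symbols.
- Separately from the proof, we show that the norm of $\mathbf\Xi'$ grows exponentially for the uniform linear arrays (ULA) considered in [6].

Section II sets up the model. Section III-A recalls the estimator, Section III-B proves the theorem, and Section III-C examines the ULA. Section IV concludes.

Vectors and matrices are written in boldface. The superscripts $T$, $*$, $H$ and $\dagger$ indicate transpose, conjugate, conjugate transpose and Moore–Penrose pseudoinverse. We write $\|\cdot\|$ for the Euclidean norm of a vector and the spectral norm of a matrix. The limit $M,C\to\infty$ means $\min(M,C)\to\infty$. A scalar, vector or matrix is $O(1)$ if its norm is eventually bounded in this limit, and $o(1)$ if its norm tends to zero.

## II. Signal and Channel Models

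We adopt the setting in which [6] proves its Theorem 1. There are $L\ge2$ cells with one user each, and the base station of the target cell $j$ has $M$ antennas. The channel from user $l$ to this base station is

$$
\mathbf h_l=\mathbf R_l^{1/2}\mathbf g_l,\qquad l=1,\dots,L, \tag{1}
$$

where the $\mathbf g_l\sim\mathcal{CN}(\mathbf 0,\mathbf I_M)$ are independent. The covariances $\mathbf R_l$ are deterministic and may be singular. Put $\mathbf H\triangleq[\mathbf h_1\ \cdots\ \mathbf h_L]$.

All users send the same pilot $\mathbf s\in\mathbb C^\tau$, with $\mathbf s^T\mathbf s^*=\tau$, followed by $C$ data symbols. The received pilot and data blocks are

$$
\mathbf Y=\sum_{l=1}^L\mathbf h_l\mathbf s^T+\mathbf N,\qquad \mathbf W=\mathbf H\mathbf X+\mathbf Z. \tag{2}
$$

Row $l$ of $\mathbf X\in\mathbb C^{L\times C}$ holds the first $C$ symbols of the stream of user $l$. All symbols are i.i.d. with mean zero and variance one. The noise matrices $\mathbf N$ and $\mathbf Z$ have i.i.d. $\mathcal{CN}(0,\sigma^2)$ entries and are independent of the channels.

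The parameters $L$, $\tau$ and $\sigma^2>0$ are fixed. The channels and $\mathbf N$ do not depend on $C$. No relation is assumed between the Gaussian vectors or matrices of different sizes.

## III. Covariance-Aided Amplitude Based Projection

### A. The CA estimator

The spatial filter of [6] and its inverse filter are

$$
\mathbf\Xi\triangleq\mathbf Q^{-1}\mathbf R_j,\qquad \mathbf\Xi'\triangleq\mathbf R_j^\dagger\mathbf Q,\qquad\text{where }\ \mathbf Q\triangleq\sum_{l=1}^L\mathbf R_l+\sigma^2\mathbf I_M. \tag{3}
$$

**Algorithm 1** (CA estimator [6]).

1. Let $\mathbf u$ be any unit eigenvector of $\mathbf\Xi\mathbf W\mathbf W^H\mathbf\Xi^H$ for its largest eigenvalue.
2. Set $\bar{\mathbf u}=\mathbf\Xi'\mathbf u/\|\mathbf\Xi'\mathbf u\|$.
3. Output $\widehat{\mathbf h}_j^{\mathrm{CA}}=\frac1\tau\,\bar{\mathbf u}\bar{\mathbf u}^H\mathbf Y\mathbf s^*$.

The regularity condition of [6] is the following.

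*Condition C1:* There is a constant $\zeta$ such that $\|\mathbf R_l\|<\zeta$ for all $l$ and all $M$.

Let $\mathbf P\triangleq\mathbf R_j^\dagger\mathbf R_j$, the orthogonal projector onto the range of $\mathbf R_j$. This range contains $\mathbf h_j$ by (1), and $\|\mathbf Q^{-1}\|\le\sigma^{-2}$. Hence, under C1,

$$
\|\mathbf\Xi\|\le\zeta/\sigma^2,\qquad \mathbf\Xi'\mathbf\Xi=\mathbf P,\qquad \mathbf P\mathbf h_j=\mathbf h_j. \tag{4}
$$

These three facts, also noted in [6], are all that the proof needs about the filters.

### B. Asymptotic performance of the CA estimator

As in [6], the average powers after filtering are taken to have limits

$$
\alpha_l\triangleq\lim_{M\to\infty}\frac1M\operatorname{tr}\{\mathbf\Xi\mathbf R_l\mathbf\Xi^H\}\ge0,\qquad l=1,\dots,L. \tag{5}
$$

**Theorem 1** ([6, Theorem 1]). *Assume Condition C1, and that $\alpha_j>\alpha_l$ for every $l\ne j$. Then, almost surely, Algorithm 1 is well defined for all large $M$ and $C$, and*

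$$
\lim_{M,C\to\infty}\frac{\|\widehat{\mathbf h}_j^{\mathrm{CA}}-\mathbf h_j\|^2}{\|\mathbf h_j\|^2}=0. \tag{6}
$$

*Proof:* We normalize the channels, the sample covariance and the error of the LS estimate:

$$
\mathbf A=[\mathbf a_1\ \cdots\ \mathbf a_L]\triangleq\frac{\mathbf H}{\sqrt M},\qquad
\mathbf S\triangleq\frac{\mathbf W\mathbf W^H}{MC},\qquad
\mathbf w\triangleq\sum_{l\ne j}\mathbf a_l+\frac{\mathbf N\mathbf s^*}{\tau\sqrt M}.
$$

Thus $\mathbf Y\mathbf s^*/\tau=\sqrt M(\mathbf a_j+\mathbf w)$. Let $\mathbf D\triangleq\operatorname{diag}\{\alpha_1,\dots,\alpha_L\}$. Probability enters only through the following laws of large numbers.

**Lemma 1.** *Under Condition C1, almost surely,*

$$
\mathbf A=O(1),\qquad \mathbf w=O(1),\qquad \mathbf a_j^H\mathbf w=o(1), \tag{7}
$$

$$
\mathbf A^H\mathbf\Xi^H\mathbf\Xi\mathbf A=\mathbf D+o(1), \tag{8}
$$

$$
\mathbf S=\mathbf A\mathbf A^H+o(1). \tag{9}
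$$

The lemma is proved in Appendix A. Fix a realization for which (7)–(9) hold. By (9) and (8), the largest eigenvalue of $\mathbf\Xi\mathbf S\mathbf\Xi^H$ is

$$
\lambda=\|\mathbf\Xi\mathbf S\mathbf\Xi^H\|=\|\mathbf\Xi\mathbf A\|^2+o(1)=\|\mathbf D\|+o(1)\ \longrightarrow\ \alpha_j>0. \tag{10}
$$

Put $\mathbf z\triangleq\mathbf S\mathbf\Xi^H\mathbf u$ and $\mathbf c\triangleq\mathbf A^H\mathbf\Xi^H\mathbf u\in\mathbb C^L$, and note that $\mathbf c=O(1)$. The eigenvalue equation and (9) give, respectively,

$$
\lambda\mathbf u=\mathbf\Xi\mathbf z,\qquad \mathbf z=\mathbf A\mathbf c+o(1). \tag{11}
$$

*1) Multiply the eigenvalue equation by $\mathbf A^H\mathbf\Xi^H$.* By (11) and (8),

$$
\lambda\mathbf c=\mathbf A^H\mathbf\Xi^H\mathbf\Xi\mathbf z=\mathbf D\mathbf c+o(1).
$$

In view of (10), entry $l$ reads $(\alpha_j-\alpha_l)c_l=o(1)$. So $c_l=o(1)$ for every $l\ne j$, and

$$
\mathbf z=c_j\mathbf a_j+o(1). \tag{12}
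$$

*2) Multiply the eigenvalue equation by $\mathbf\Xi'$.* By (4), (12) and $\|\mathbf P\|\le1$,

$$
\lambda\,\mathbf\Xi'\mathbf u=\mathbf P\mathbf z=c_j\mathbf a_j+o(1). \tag{13}
$$

*3) Normalize and project.* We have $\lambda=\|\mathbf\Xi\mathbf z\|\le(\zeta/\sigma^2)\|c_j\mathbf a_j\|+o(1)$. By (10), $\|c_j\mathbf a_j\|$ is therefore eventually bounded away from zero. So is $\|\mathbf a_j\|$, because $c_j=O(1)$. Hence the vector (13) is eventually nonzero, and normalizing it gives

$$
\bar{\mathbf u}=\frac{c_j}{|c_j|}\,\frac{\mathbf a_j}{\|\mathbf a_j\|}+o(1).
$$

The phase cancels in $\bar{\mathbf u}\bar{\mathbf u}^H$, so (7) yields

$$
\frac{\widehat{\mathbf h}_j^{\mathrm{CA}}}{\sqrt M}
=\bar{\mathbf u}\bar{\mathbf u}^H(\mathbf a_j+\mathbf w)
=\frac{\mathbf a_j\mathbf a_j^H}{\|\mathbf a_j\|^2}(\mathbf a_j+\mathbf w)+o(1)
=\mathbf a_j+o(1).
$$

Since $\mathbf a_j=\mathbf h_j/\sqrt M$ has norm bounded away from zero, this is (6). ∎

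**Remark 1.** The proof applies to any deterministic filters for which $\mathbf\Xi=O(1)$ and $\mathbf\Xi'\mathbf\Xi$ is an orthogonal projector fixing $\mathbf h_j$, with (5) computed for that $\mathbf\Xi$. The choice $\mathbf\Xi=\mathbf\Xi'=\mathbf I_M$ is the amplitude based projection of [5] with one user per cell. The choice $\mathbf\Xi=\mathbf P$, $\mathbf\Xi'=\mathbf I_M$ is the "subspace and amplitude based projection" of [6], with the whole range of $\mathbf R_j$ retained.

### C. The inverse filter of a ULA

Theorem 1 does not depend on this subsection, whose purpose is to show why avoiding a bound on $\mathbf\Xi'$ matters. Consider a ULA with an antenna spacing of $d$ wavelengths, where $0<d\le1/2$. A user with path gain $\beta^2>0$ and angle-of-arrival density $p$ has covariance

$$
\mathbf R_j=\beta^2\int_0^\pi\mathbf b(\theta)\mathbf b(\theta)^H\,p(\theta)\,d\theta, \tag{14}
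$$

where $\mathbf b(\theta)=[1,e^{-i\omega},\dots,e^{-i(M-1)\omega}]^T$ and $\omega=2\pi d\cos\theta$.

**Proposition 1.** *If $p$ is supported in a closed subinterval of $(0,\pi)$, then there is $\rho\in(0,1)$ such that, for all $M$,*

$$
\|\mathbf\Xi'\|\ge\frac{\sigma^2}{\beta^2M\rho^{2(M-1)}}.
$$

The proof is in Appendix B. The result is an instance of the classical ill-conditioning of band-limited Toeplitz matrices [11]. Its hypothesis covers every array for which [6, Proposition 1] verifies Condition C1. For these arrays no bound on $\mathbf\Xi'$ holds uniformly in $M$. This does not affect (13), where $\mathbf\Xi'$ acts on an exact identity.

## IV. Conclusions

We gave a short proof that the CA estimator is asymptotically free of noise and pilot contamination, under the conditions stated in [6]. Apart from laws of large numbers, it rests on the single equation $\lambda\mathbf u=\mathbf\Xi\mathbf z$. Testing this equation against the filtered channels removes the interference, and applying the inverse filter to it recovers the desired direction. Neither the conditioning of the covariances nor the order of the limits plays a role.

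## Appendix

### A. Proof of Lemma 1

*Proof of (7) and (8).* The argument is the Gaussian case of the usual trace lemma (see, e.g., [12]), from which (8) is also obtained in [6, Lemma 4]. We give it in full.

Stack $\mathbf g_1,\dots,\mathbf g_L$ and $\mathbf N\mathbf s^*/(\sigma\sqrt\tau)$ into one vector $\mathbf g\sim\mathcal{CN}(\mathbf 0,\mathbf I_{(L+1)M})$. By C1 and (4), each of the vectors $\mathbf a_l$, $\mathbf\Xi\mathbf a_l$ and $\mathbf w$ is a deterministic $O(1)$ matrix times $\mathbf g/\sqrt M$. The inner product of any two of them therefore has the form $\mathbf g^H\mathbf B\mathbf g/M$, with deterministic $\mathbf B=O(1)$.

We claim that its deviation from the mean,

$$
\Delta_M\triangleq\frac{\mathbf g^H\mathbf B\mathbf g-\operatorname{tr}\{\mathbf B\}}{M},
$$

tends to zero almost surely. Writing $\mathbf B=\mathbf B_1+i\mathbf B_2$ with Hermitian $\mathbf B_1,\mathbf B_2=O(1)$, we may assume that $\mathbf B$ is Hermitian. Diagonalizing it gives $M\Delta_M=\sum_k\mu_k(\xi_k-1)$, where the $(L+1)M$ eigenvalues $\mu_k$ are uniformly bounded and the $\xi_k$ are i.i.d. exponential with mean one.

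In the fourth moment of this sum, a term vanishes if some index occurs only once. This leaves $O(M^2)$ bounded terms, so $\mathbb E\{\Delta_M^4\}=O(M^{-2})$. Hence $\sum_M\Delta_M^4$ has finite mean and is almost surely finite, which proves the claim.

It remains to list the means:

- $\mathbb E\|\mathbf a_l\|^2\le\zeta$ and $\mathbb E\|\mathbf w\|^2\le L\zeta+\sigma^2/\tau$.
- By independence, $\mathbf a_j^H\mathbf w$ has mean zero, and so does $(\mathbf\Xi\mathbf a_k)^H\mathbf\Xi\mathbf a_l$ for $k\ne l$.
- $\mathbb E\|\mathbf\Xi\mathbf a_l\|^2\to\alpha_l$ by (5).

Since $L$ is fixed, (7) and (8) follow.

*Proof of (9).* We use the textbook bound [13, Corollary 5.35]: an $M\times C$ matrix $\mathbf G$ with i.i.d. real standard Gaussian entries satisfies

$$
\Pr\{\|\mathbf G\|>\sqrt M+\sqrt C+t\}\le2e^{-t^2/2},\qquad t\ge0.
$$

For $t=\sqrt M+\sqrt C$, the right side is at most $2e^{-(M+C)/2}$, which is summable over all pairs $(M,C)$. Apply this to the real and imaginary parts of $\sqrt2\,\mathbf Z/\sigma$. By the Borel–Cantelli lemma, almost surely $\|\mathbf Z\|\le3\sigma(\sqrt M+\sqrt C)$ for all but finitely many pairs. Hence

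$$
\frac{\mathbf W}{\sqrt{MC}}=\mathbf A\frac{\mathbf X}{\sqrt C}+o(1).
$$

The strong law of large numbers gives $\mathbf X\mathbf X^H/C\to\mathbf I_L$ almost surely, and in particular $\mathbf X/\sqrt C=O(1)$. Multiplying the last display by its conjugate transpose gives (9). ∎

### B. Proof of Proposition 1

For $\mathbf x=[x_0,\dots,x_{M-1}]^T$, let $q(t)=\sum_m x_mt^m$. By (14),

$$
\mathbf x^H\mathbf R_j\mathbf x=\beta^2\int_0^\pi|q(e^{i\omega})|^2\,p(\theta)\,d\theta .
$$

The map $\theta\mapsto e^{i\omega}$ is injective on $(0,\pi)$, and a nonzero polynomial has finitely many roots. So $\mathbf R_j$ is positive definite.

On the support of $p$ we have $|\omega|\le\omega_0$ for some $\omega_0\in(0,\pi)$. Put $\rho=\sin(\omega_0/2)$ and choose $q(t)=((1-t)/2)^{M-1}$. Then $|q(e^{i\omega})|\le\rho^{M-1}$ on the support. Also $\sum_m|x_m|=1$, so $\|\mathbf x\|^2\ge1/M$. The smallest eigenvalue of $\mathbf R_j$ is therefore at most $\beta^2M\rho^{2(M-1)}$.

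Finally, $\mathbf R_j^{-1}=\mathbf\Xi'\mathbf Q^{-1}$ gives $\|\mathbf\Xi'\|\ge\sigma^2\|\mathbf R_j^{-1}\|$, and the bound follows. ∎
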